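# Independent linear inferences of every size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Rice showed that switch and medial derive all linear inferences on at most 7 variables, but not all on 8. They computed the canonical basis $M_n$ of new $n$-variable inferences for $n\le 9$. We give an explicit member of $M_n$ for every $n\ge 9$, and we prove that $|M_n|=n^{n-o(n)}$. The count follows from a universality theorem: every non-trivial inference on $m$ variables is obtained by substituting constants into a basis element on $O(m)$ variables. We also settle several structural questions of Das and Rice. None of the new proofs uses a computer.

## 1. Introduction

A *linear formula* is built by $\wedge,\vee$ from literals and the constants $\top,\bot$, with no variable occurring twice. A *linear inference* is a valid implication between linear formulas. The basic examples are *switch* and *medial*:
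$$x\wedge(y\vee z)\to(x\wedge y)\vee z,\qquad (w\wedge x)\vee(y\wedge z)\to(w\vee y)\wedge(x\vee z).$$
A set $\mathcal S$ of linear inferences *derives* $f\to g$ if $f$ can be rewritten to $g$ through linear formulas. Each step applies a substitution instance of a rule of $\mathcal S$ in a context, or an associativity, commutativity or unit law. This is "derivability with units" in [DR]. The set $\mathcal S$ is *complete* if it derives every linear inference.

Without the qualifier "linear", a *formula* will mean a linear formula with no constants or negations, taken up to associativity and commutativity. An *inference* will mean a valid implication between two formulas on the same variables.

An inference $f\to g$ is *trivial* if $f[\top/u]\to g[\bot/u]$ is valid for one of its variables $u$. It is *logically minimal* if every linear formula between $f$ and $g$ is equivalent to $f$ or to $g$. A *restriction* of it is obtained by substituting constants for some variables on both sides and simplifying.

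For $n>4$, let $M_n$ be the set of non-trivial, logically minimal inferences on $n$ variables that are not derivable from linear inferences on fewer variables, taken up to renaming. Put $M_3=\{\text{switch}\}$, $M_4=\{\text{medial}\}$, and $M_n=\varnothing$ for $n<3$. For $n>4$, $M_n$ is the essentially unique smallest set of $n$-variable rules that, together with all smaller rules, derives every $n$-variable linear inference [DR, §6.1].

### Previous results

Straßburger [S] found an inference on 36 variables that is independent of switch and medial, and Das [D] found one on 10. Both encode pigeonhole principles. Das and Straßburger [DS, §1] note that these extend to an infinite family, each member independent of smaller rules. They prove that no polynomial-time decidable system is complete unless $\mathbf{NP}=\mathbf{coNP}$.

The main theorem of Das and Rice [DR] is that the least size of an inference independent of switch and medial is 8. Their computer search gives
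$$M_5=M_6=M_7=\varnothing,\qquad |M_8|=4,\qquad |M_9|=10,$$
and they could not run it for $n=10$. I know of no earlier result that determines which $M_n$ are non-empty, or that gives a growth rate for $|M_n|$.

### New results

For $k,l\ge2$ define the alternating contexts
$$A[\xi]=a_1\wedge(a_2\vee(a_3\wedge\cdots\xi)),\qquad B[\xi]=b_1\wedge(b_2\vee(b_3\wedge\cdots\xi))$$
on the variables $a_1,\dots,a_k$ and $b_1,\dots,b_l$ respectively.

**Theorem 1 (every size).** For all $k,l\ge 2$, the inference
$$\big(w\vee(x_1\wedge x_2)\big)\wedge\big(A[q_1]\vee B[q_2]\big)\ \to\ A[x_1]\vee B[x_2]\vee\big(w\wedge(q_1\vee q_2)\big)\tag{1}$$
belongs to $M_{k+l+5}$. Together with [DR], this shows that $M_n\neq\varnothing$ if and only if $n\in\{3,4\}$ or $n\ge8$.

The case $k=l=2$ is one of the 9-variable inferences found in [DR], and it suggested the family.

**Theorem 2 (growth).** As $n\to\infty$,
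$$n\ln n-O(n\ln\ln n)\ \le\ \ln|M_n|\ \le\ n\ln n+O(n).$$

In the syntax tree of a formula, merge adjacent equal connectives. Two variables are in the same *$\wedge$-class* if they are equal or are children of the same $\wedge$-node. Define *$\vee$-classes* dually.

**Theorem 3 (universality).** Let $\alpha\to\beta$ be a non-trivial inference on $m$ variables. Let $a$ be the number of $\wedge$-classes of $\alpha$, and $b$ the number of $\vee$-classes of $\beta$. Then $\alpha\to\beta$ is a restriction of a member of $M_n$ for $n=m+4(a+b)+5$, and also for every $n\ge m+4(a+b)+46$.

For example, medial is a restriction of a member of $M_{25}$, whereas it is not an instance of any member of $M_8\cup M_9$ [DR, §7].

Call a pair of variables *red* in a formula if their least common connective is $\wedge$, and *green* otherwise.

**Corollary 4.**

1. A set $\mathcal S$ is complete if and only if every non-trivial inference is, up to associativity, commutativity and units, a substitution instance of a single rule of $\mathcal S$.
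2. A complete set stays complete when finitely many rules are deleted. In particular, there is no inclusion-minimal complete set.
3. For all large $n$, some member of $M_n$ has only $O(n^{3/2})$ red pairs on the left and only $O(n^{3/2})$ green pairs on the right.

**Theorem 5.** A non-trivial inference has at least as many binary conjunctions on the left as on the right. Equality holds exactly when it is derivable from switch without unit laws. Hence every member of $M_n$ with $n\ge4$ strictly decreases the number of conjunctions.

These results settle five questions raised in [DR, §6.1 and §7]:

- Basis elements have unbounded alternation depth, by (1).
- Infinitely many basis elements are "switch-like", meaning that no green pair becomes red, again by (1).
- No minimal complete set exists, as Das and Rice believed.
- Basis elements other than medial need not decrease the number of red pairs, contrary to their expectation.
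- Basis elements other than switch always decrease the number of conjunctions.

## 2. Interpolants and a membership criterion

We identify an assignment with its set $S$ of true variables, and write $S+u$ and $S-u$ for adding and removing a variable. The variable set of $h$ is $V(h)$. A *minterm* is a minimal satisfying set. The *web* of a formula is its red/green colouring of pairs. We use the following standard facts ([CLS], [G]; see [DS, §§3–4]).

- **(W1)** A formula is determined by its web, and also by its Boolean function. A web contains no $P_4$: there are no four variables $u_1,u_2,u_3,u_4$ whose red pairs are exactly $u_1u_2,u_2u_3,u_3u_4$.
- **(W2)** The minterms of $h$ are its maximal red cliques. So $uv$ is red if and only if some $S$ has $h(S)=1$ and $h(S-u)=h(S-v)=0$. Dually, $uv$ is green if and only if some $S$ has $h(S)=0$ and $h(S+u)=h(S+v)=1$.
- **(W3)** Substituting constants and simplifying preserves the colours among the surviving variables.

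A green-connected set of variables lies within one conjunct of any conjunction. Dually, a red-connected set lies within one disjunct of any disjunction.

Two variables are *twins* if every third variable has the same colour to both. Equivalently, they are siblings in the merged syntax tree. Thus distinct variables share an $\wedge$-class exactly when they are red twins.

An *interpolant* of an inference $f\to g$ on $V$ is a formula $h$ on $V$ with $f\le h\le g$. For $S,U\subseteq V$, call $(S,U)$

- a *green test* if $g(S)=0$ and $f(S+u)=1$ for all $u\in U$;
- a *red test* if $f(S)=1$ and $g(S-u)=0$ for all $u\in U$.

The inference is non-trivial exactly when every variable belongs to the set $U$ of some test.

**Lemma 6.** Let $f\to g$ be a non-trivial inference on $V$.

(a) Every linear formula between $f$ and $g$ is equivalent to an interpolant.

(b) If $(S,U)$ is a green (red) test, then $U$ is a green (red) clique in every interpolant.

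(c) Let $H\wedge H_1$ be an interpolant and let $U\subseteq S\subseteq V(H)$. Suppose that for each $u\in U$ there is $T_u\subseteq V(H_1)$ with $f(S\cup T_u)=1$ and $g((S-u)\cup T_u)=0$. Then $U$ is a red clique in $H$.

*Proof.* (a) Remove the constants from the given formula. By non-triviality, it depends positively on each $u\in V$, however any extra variables are set. So each $u\in V$ occurs unnegated.

If there are extra variables, take a maximal subformula containing only extra variables. Its sibling contains some $u\in V$. A suitable setting of the subformula erases the sibling, a contradiction.

(b) This follows from (W2).

(c) We have $H(S)=H_1(T_u)=1$, and therefore $H(S-u)=0$. Apply (W2). ∎

The value of (c) is that $T_u$ may depend on $u$. It can therefore force pairs to be red in all conjunctive interpolants even when they are green in $g$.

Call $f\to g$ *prime* if $f$ is a conjunction, $g$ is a disjunction, and no two variables are twins in both.

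**Lemma 7.** Let $f\to g$ be non-trivial, logically minimal and prime, on a set $V$ of $n>4$ variables. If $\mathcal S$ derives it, then there are a rule $\lambda\to\mu$ of $\mathcal S$, whose sides share at least $n$ variables, and a substitution $\sigma$ with $\lambda\sigma\equiv f$ and $\mu\sigma\equiv g$. In particular, $f\to g$ belongs to $M_n$.

*Proof.* In a derivation, substitute $\bot$ for all variables outside $V$. Every line is equivalent to $f$ or $g$. So some step has the form $D[\lambda\sigma]\to D[\mu\sigma]$, with sides equivalent to $f$ and $g$ respectively. Both sides depend on all of $V$, so simplifying their constants erases no variable.

Simplify the context $D$. Its hole survives because $f\ne g$. Suppose that $D$ is more than the hole.

If one of $\lambda\sigma,\mu\sigma$ is constant, then all of $V$ occurs in $D$, and by linearity both are constant. They are different constants, so one of them erases the sibling of the hole, which is impossible. If neither is constant, then $f$ and $g$ both have the root connective of $D$, contradicting primeness. Hence $D$ is the hole, $\lambda\sigma\equiv f$ and $\mu\sigma\equiv g$.

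Each $x\in V$ occurs in $\sigma(u)$ for exactly one variable $u$ of $\lambda$. This $u$ also occurs in $\mu$. Otherwise, replacing $x$ by $\top$ in $\sigma(u)$ would show that $f[\top/x]\le g$, making $f\to g$ trivial.

Finally, $\sigma(u)$ contains only one variable. Otherwise two sibling leaves of its simplified form would be twins in both $f$ and $g$. Thus $x\mapsto u$ injects $V$ into the variables shared by $\lambda$ and $\mu$. ∎

## 3. Proof of Theorem 1

Write (1) as $f\to g$. To see that it is valid, suppose $f$ holds. If $x_1,x_2$ are both true, or $q_1,q_2$ are both false, then $A[x_1]\vee B[x_2]$ holds by monotonicity. Otherwise $w\wedge(q_1\vee q_2)$ holds.

The twin pairs of $f$ are $x_1x_2,\ a_kq_1,\ b_lq_2$. Those of $g$ are $q_1q_2,\ a_kx_1,\ b_lx_2$. So the inference is prime.

Let $O$ and $E$ be the sets of odd- and even-indexed $a_i$. Define $O'$ and $E'$ likewise for the $b_i$. Under the assignment $O$ to the $a_i$, the context $A[\xi]$ reduces to $\xi$. Adding an element of $E$ makes it true, and deleting an element of $O$ makes it false. This gives the following tests, together with their mirror images under $(A,x_1,q_1)\leftrightarrow(B,x_2,q_2)$.

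| colour | $S$ | $U$ |
|---|---|---|
| green | $O\cup O'\cup\{w\}$ | $E\cup E'\cup\{q_1,q_2\}$ |
| green | $O\cup\{q_1,x_2\}$ | $\{w,x_1\}$ |
| green | $O'\cup\{w,a_2\}$ | $\{a_1,q_2\}$ |
| red | $O\cup\{q_1,x_1,x_2\}$ | $O+x_1$ |
| red | $O\cup\{q_1,w\}$ | $\{w,q_1\}$ |

Every variable occurs in some $U$, so $f\to g$ is non-trivial. By Lemmas 6(a) and 7, it remains to show that every interpolant $h$ equals $f$ or $g$.

For $c\in\{\bot,\top\}$, set $x_1,x_2,q_1,q_2$ to $c$ and set $w$ to the opposite value. Both $f$ and $g$, and hence $h$, become $A[c]\vee B[c]$. All the $a_i$ survive for one of the two values of $c$, and $b_1$ survives for both.

By (W3), $h$ has the web of $A$ on the $a_i$, and every $a_ib_1$ is green. The mirror statements also hold. Hence the set $Z$ of all $a_i$ and $b_i$ is green-connected in $h$.

**Case 1: $h$ is a conjunction.** The sets $Z\cup\{q_1,q_2\}$ and $\{w,x_1,x_2\}$ are green-connected. So $h=H\wedge H_1$ with these respective variable sets, and $H$ is a disjunction.

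Apply Lemma 6(c) to $S=O+q_1$, with $T_{q_1}=\{w\}$ and $T_u=\{x_1,x_2\}$ for $u\in O$. It shows that $q_1$ is red to $O$. Since $q_1$ is green to $E$, the web on $\{a_1,\dots,a_k,q_1\}$ is that of $A[q_1]$, which is red-connected. The same holds for $B[q_2]$. Therefore $H=A[q_1]\vee B[q_2]$.

Now apply Lemma 6(c) to the other conjunct, with $S=\{x_1,x_2\}$, $T_{x_1}=O+q_1$ and $T_{x_2}=O'+q_2$. It shows that $x_1x_2$ is red. So $H_1=w\vee(x_1\wedge x_2)$ and $h=f$.

**Case 2: $h$ is a disjunction.** The sets
$$U_A=\{a_1,\dots,a_k,x_1\},\qquad U_B=\{b_1,\dots,b_l,x_2\},\qquad U_W=\{w,q_1,q_2\}$$
are red-connected. We show that no two of them together form a red component.

Suppose $U_A\cup U_B$ is a component. Then $h=(h_1\wedge h_2)\vee h_W$ with $V(h_W)=U_W$. Since $Z$ is green-connected, we may assume $V(h_2)\subseteq\{x_1,x_2\}$. Also $h_W(\{w\})\le g(\{w\})=0$. So $h$ is false on $\{w,a_1,a_2\}$, where $f$ is true, a contradiction.

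Suppose $U_A\cup U_W$ is a component. Then $h=(h_1\wedge h_2)\vee h_B$ with $V(h_B)=U_B$. Since $q_2$ is green to $a_1$ and $a_2$, we may assume that all three lie in $V(h_1)$.

The formula $f$ is true on $\{x_1,x_2,a_1,a_2\}$ and on $O'\cup\{w,q_2\}$. The formula $h_B$ is false on both, because $g(\{x_2\})=g(O')=0$. So $h_1\wedge h_2$ is true on $\{x_1,a_1,a_2\}$ and on $\{w,q_2\}$. The first set gives $h_2(\{x_1\})=1$. The second gives $w\in V(h_2)$, and then $h_1(\{q_2\})=1$. Thus $h(\{x_1,q_2\})=1$, although $g(\{x_1,q_2\})=0$. The case of $U_B\cup U_W$ is symmetric.

Hence $h=h_A\vee h_B\vee h_W$ on the three sets. The tests give $h_W=w\wedge(q_1\vee q_2)$. In $h_A$, only the pairs $x_1u$ with $u\in E$ are still undetermined.

We have $h_A(O)\le g(O)=0$. The sets $O\cup\{q_1,x_1,x_2\}$ and $O\cup\{u,w\}$ satisfy $f$, but satisfy neither $h_B$ nor $h_W$. So $h_A(O+x_1)=h_A(O+u)=1$, and $x_1u$ is green. Therefore $h_A=A[x_1]$. Likewise $h_B=B[x_2]$, so $h=g$. ∎

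## 4. Proof of Theorem 3

Let $P$ be the variable set of $\alpha\to\beta$. We construct a larger inference $f\to g$ in which every conjunctive interpolant has the web of $\alpha$ on $P$, and every disjunctive interpolant has the web of $\beta$. In a chain of interpolants from $f$ to $g$, the whole change from $\alpha$ to $\beta$ must then happen in one step. That step will be the required basis element.

### 4.1 The construction

Let $R_1,\dots,R_a$ be the $\wedge$-classes of $\alpha$, and let $C_1,\dots,C_b$ be the $\vee$-classes of $\beta$. Write
$$\alpha=\varphi\big(\textstyle\bigwedge R_i\big),\qquad \beta=\psi\big(\bigvee C_j\big).$$
Here $\varphi$ and $\psi$ are formulas on the index sets $[a]=\{1,\dots,a\}$ and $[b]$, and $\varphi(t_i)$ abbreviates $\varphi(t_1,\dots,t_a)$. By the choice of classes, $\varphi$ has no red twins and $\psi$ has no green twins.

Take new variables $y_i,p_i,q_i,x_i$ for $i\in[a]$, new variables $y'_j,p'_j,q'_j,x'_j$ for $j\in[b]$, and five more, $x_0,x'_0,w,w',e$. Put
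$$X=\{x_0,\dots,x_a\},\qquad Y=\{y_1,\dots,y_a\},\qquad Q=\{q_1,\dots,q_a\},$$
and define $X',Y',Q'$ likewise. Write $y_I=\{y_i:i\in I\}$, $R_I=\bigcup_{i\in I}R_i$, and so on. Define
$$\begin{aligned}
F&=\Big[x'_0\wedge\varphi\Big(y_i\wedge\big(q_i\vee(p_i\wedge\textstyle\bigwedge R_i)\big)\Big)\Big]\vee\Big[e\wedge\psi\big(y'_j\vee(p'_j\wedge x'_j)\big)\Big],\\
G&=\Big[x_0\vee\psi\Big(y'_j\vee\big(q'_j\wedge(p'_j\vee\textstyle\bigvee C_j)\big)\Big)\Big]\wedge\Big[e\vee\varphi\big(y_i\wedge(p_i\vee x_i)\big)\Big],\\
K&=\textstyle(\bigwedge X)\vee\big(w\wedge(w'\vee\bigwedge Q')\big),\\
K'&=\textstyle(\bigvee X')\wedge\big(w'\vee(w\wedge\bigvee Q)\big),
\end{aligned}$$
and let
$$f=F\wedge K,\qquad g=G\vee K'.$$
These are formulas on the same $m+4(a+b)+5$ variables.

**Duality.** Let $h^d$ denote $h$ with $\wedge$ and $\vee$ exchanged. After exchanging primed and unprimed variables, $g^d\to f^d$ is the same construction applied to the non-trivial inference $\beta^d\to\alpha^d$. So every statement below about interpolants has a dual. It exchanges primed with unprimed, red with green, conjunction with disjunction, and $(\alpha,\varphi,R,F,K)$ with $(\beta,\psi,C,G,K')$.

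**Validity.** The minterms of $K$ are
$$T_1=X,\qquad T_2=Q'+w,\qquad T_3=\{w,w'\}.$$
Under these assignments to $V(K)$, the formula $g$ becomes, respectively,
$$\begin{aligned}
g_1&=e\vee\varphi(y_i),\\
g_2&=\big[\psi(y'_j\vee p'_j\vee\textstyle\bigvee C_j)\wedge(e\vee\varphi(y_i\wedge p_i))\big]\vee\big[(\bigvee X')\wedge(\bigvee Q)\big],\\
g_3&=\big[\psi(y'_j)\wedge(e\vee\varphi(y_i\wedge p_i))\big]\vee\textstyle\bigvee X'.
\end{aligned}$$
It suffices to show that $F$ implies each of them. Clearly $F\le g_1$.

If all of $X'$ is false, then $F=e\wedge\psi(y'_j)$, which implies the first brackets of $g_2$ and $g_3$. If all of $Q$ is false, then $F$ implies either $\alpha\wedge\varphi(y_i\wedge p_i)$ or $e\wedge\psi(y'_j\vee p'_j)$. Since $\alpha\le\beta$, each of these implies the first bracket of $g_2$. Hence $F\le g_2$ and $F\le g_3$, and $f\to g$ is valid.

### 4.2 Colours shared by all interpolants

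Call $I\subseteq[a]$ *$i$-tight* if $\varphi(I)=0$ and $\varphi(I+i)=1$. Every index has a tight set. By (W2), two indices forming a green pair have a common tight set. Define $j$-tight sets $J\subseteq[b]$ in the same way using $\psi$.

Let $r\in R_i\cap C_j$. Since $\alpha\to\beta$ is non-trivial, we can fix a minterm $I_r\ni i$ of $\varphi$ with
$$\beta(R_{I_r}-r)=0.\tag{2}$$
Let $J_r$ be the set of indices $l$ for which $C_l$ meets $R_{I_r}-r$. This set is $j$-tight, because $\beta(R_{I_r})=1$.

Put $S_I=T_2\cup\{x'_0\}\cup P\cup Y'\cup y_I\cup p_I$. The following are green tests for $f\to g$.

| row | condition | $S$ | $U$ |
|---|---|---|---|
| 1 | $I$ is $i$-tight | $S_I+y_i$ | $e,p_i,q_i$ |
| 2 | $I$ is $i$-tight | $S_I+p_i$ | $e,y_i$ |
| 3 | $r\in R_i\cap C_j,\ I=I_r$ | $T_2\cup X'\cup\{e\}\cup y_I\cup p_I\cup(R_I-r)\cup y'_{J_r}$ | $r,q_i,y'_j,p'_j$ |
| 4 | $J$ is $j$-tight | $T_3\cup Y\cup Q\cup\{e\}\cup y'_J\cup p'_{[b]}$ | $x'_0,x'_j,y'_j$ |
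| 5 | | $T_3\cup Y\cup Q\cup Y'$ | $x'_0,e$ |
| 6 | $J$ is $j$-tight | $\{e,p'_j,x'_j\}\cup y'_J\cup(T_2-q'_j)\cup(X-x_0)$ | $x_0,q'_j,w'$ |
| 7 | | $\{x'_0\}\cup Y\cup Q\cup Q'\cup(X-x_0)$ | $x_0,w$ |
| 8 | $I$ is $i$-tight | $\{x'_0\}\cup y_{I+i}\cup Q\cup Q'\cup(X-x_i)$ | $x_i,w$ |

To verify this, note that $K'(S)=0$ in every row. The first bracket of $G$ is false in rows 3, 4, 6 and 7, and the second is false in rows 1, 2, 5 and 8. So $g(S)=0$. In rows 1–5, $S$ satisfies $K$, and adding any $u\in U$ satisfies $F$. In rows 6–8, $S$ satisfies $F$, and adding any $u\in U$ satisfies $K$.

Every variable occurs in some $U$, so $f\to g$ is non-trivial. Moreover, every interpolant has the following properties.

- **(G1)** The set $V(F)$ is green-connected by rows 1–4. The set $V(K)$ is green-connected by rows 6–8.
- **(G2)** If $il$ is green in $\varphi$, then all pairs between $\{y_i,q_i\}$ and $\{y_l,q_l\}$ are green. To see this, take a common tight set $I$. Add to $S_I$ one of $y_i,p_i$ and one of $y_l,p_l$, and argue as in rows 1 and 2.
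- **(G3)** If $j=l$, or $jl$ is green in $\psi$, then $x'_jy'_l$ is green. This is row 4 with a common tight set.

### 4.3 Conjunctive interpolants

Define the *blocks* $B_i=R_i\cup\{y_i,p_i,q_i\}$.

**Lemma 8.** Let $h$ be an interpolant of $f\to g$ that is a conjunction. Then $h=H\wedge H_1$ with $V(H)=V(F)$ and $V(H_1)=V(K)$, and the following hold in $h$.

(a) The variable $y_i$ is red to the rest of $B_i$, $p_i$ is red to $R_i$, and $q_i$ is green to $R_i+p_i$.

(b) For $i\ne l$, all pairs between $B_i$ and $B_l$ have the colour of $il$ in $\varphi$.

(c) The variable $x'_0$ is red to every block, and $e$ is green to every block.

(d) For $j,l\in[b]$, the pair $ex'_j$ is red. The pair $x'_jy'_l$ is red exactly when $j\ne l$ and $jl$ is red in $\psi$.

(e) The pair $wq'_1$ is red, and $w'q'_1$ is green.

(f) The web on $P$ is the web of $\alpha$.

*Proof.* The factorisation follows from (G1).

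Let $I\ni i$ be a minterm of $\varphi$, and let $J\ni j$ be a minterm of $\psi$. Each set $S$ below satisfies $F$. Deleting any one variable listed under $g_t$ makes $g_t$ false.

| $S$ | $g_1$ | $g_2$ | $g_3$ |
|---|---|---|---|
| $\{x'_0\}\cup y_I\cup p_I\cup R_I$ | $y_I$ | $p_I$, and $r$ if $I=I_r$ | $x'_0$ |
| $\{x'_0,q_i\}\cup y_I\cup p_{I-i}\cup R_I$ | $y_I$ | $q_i$ | $x'_0$ |
| $\{e,p'_j,x'_j\}\cup y'_{J-j}$ | $e$ | $y'_{J-j}$ | $x'_j$ |

By Lemma 6(c), the variables in the last three columns of each row together form a red clique. Combined with the green tests and (G3), this proves (a), (d), and the first half of (c). It also shows that
$$y_i,\ p_i,\ q_i\ \text{ are red to } y_l\ \text{ whenever $il$ is red in }\varphi.\tag{3}$$

For (e), apply Lemma 6(c) to $H_1$ with $S=T_2$. For $T_{q'_1}$ and $T_w$, take the parts in $V(F)$ of the sets in green rows 6 and 7 respectively. This makes $wq'_1$ red. Row 6 makes $w'q'_1$ green.

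By (a) and (W1), two propagation rules hold for any variable $v\notin B_i$.

- **(P1)** If $v$ is green to $y_i$ and $q_i$, then it is green to all of $B_i$. Otherwise some $u\in R_i+p_i$ is red to $v$, and $v,u,y_i,q_i$ is a $P_4$.
- **(P2)** If $v$ is red to $p_i$ and $q_i$, then it is red to all of $R_i$. Otherwise some $r\in R_i$ is green to $v$, and $r,p_i,v,q_i$ is a $P_4$.

Green rows 1 and 2, together with (P1), give the second half of (c).

For (b), first suppose that $il$ is green. By (G2) and (P1), both $y_l$ and $q_l$ are green to $B_i$. Applying (P1) to $B_l$ then makes all pairs between the two blocks green.

Now suppose that $il$ is red. Since $i,l$ are not twins, we may assume, exchanging them if necessary, that some third index $k$ is red to $i$ and green to $l$. Let $v\in\{y_i,p_i,q_i\}$. By (3), $v$ is red to $y_l$ and $y_k$. If some $u\in B_l-y_l$ were green to $v$, then $u,y_l,v,y_k$ would be a $P_4$. So every element of $B_l$ is red to $y_i,p_i,q_i$, and by (P2) also to $R_i$. This proves (b).

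For (f), let $\rho$ be the restriction that makes $T_2\cup\{x'_0\}\cup Y\cup p_{[a]}$ true and all other variables outside $P$ false. Then
$$f|_\rho=\alpha,\qquad g|_\rho=\beta.\tag{4}$$
By Lemma 6(a), all of $P$ survives in $h|_\rho$. By (b) and (W3), its web agrees with that of $\alpha$ between distinct classes.

Suppose two variables $r,s\in R_i$ form a green pair. For each $l\in I_r$, choose a maximal red clique within $R_l$, taking one that contains $s$ when $l=i$. Since $I_r$ is a maximal red clique of $\varphi$, the union of these cliques is a minterm of $h|_\rho$. It lies in $R_{I_r}-r$, contradicting (2). So each $R_i$ is a red clique, and (f) follows. ∎

### 4.4 Extracting a basis element

Take a maximal chain of interpolants from the conjunction $f$ to the disjunction $g$. It contains consecutive members $h<h'$ with $h$ a conjunction and $h'$ a disjunction.

The inference $h\to h'$ inherits all tests of $f\to g$, so it is non-trivial. It is logically minimal, by Lemma 6(a) and the maximality of the chain. By (4), all of $P$ survives in both $h|_\rho$ and $h'|_\rho$. Lemma 8(f) and its dual therefore give
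$$h|_\rho=\alpha,\qquad h'|_\rho=\beta.$$
By Lemma 7, it remains to prove that $h\to h'$ is prime. We first observe:

$(*)$ *Variables $u\in B_i$ and $v\in B_l$ with $i\ne l$ are not twins in $h$.*

Indeed, $v$ has a single colour to all of $B_i$. A twin $u$ would have that same colour to all of $B_i-u$. By Lemma 8(a), this forces $u=y_i$ and $il$ red. Likewise $v=y_l$. Then $i,l$ would be red twins of $\varphi$, which is impossible.

Suppose now that $u,v$ are twins in both $h$ and $h'$. In $h$, every variable of $V(F)$ has a green neighbour in $V(F)$, and that neighbour is red to all of $V(K)$. So $u,v$ lie together in $V(F)$ or together in $V(K)$. Dually, they lie together in $V(G)$ or together in $V(K')$. There are four cases.

*Case 1: $u,v\in V(K)\cap V(K')=\{w,w'\}$.* This contradicts Lemma 8(e).

*Case 2: $u,v\in V(F)\cap V(K')=Q\cup X'$.* We work in $h$.

- The variable $e$ is green to $Q+x'_0$ and red to $X'-x'_0$, so it separates these two sets.
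- The variable $p_i$ separates $q_i$ from $x'_0$.
- Two elements of $Q$ are not twins, by $(*)$.
- If $x'_j,x'_l$ were twins with $j,l\ge1$, then Lemma 8(d) would make $j,l$ green twins of $\psi$.

So this case is impossible.

*Case 3: $u,v\in V(K)\cap V(G)=Q'\cup X$.* This is dual to Case 2.

*Case 4: $u,v\in V(F)\cap V(G)$.* This set consists of $e$ and three kinds of variables. Their colours to $e$ are given by green rows 1 and 2, Lemma 8(c), and the duals of these statements.

| kind | colour to $e$ in $h$ | colour to $e$ in $h'$ |
|---|---|---|
| $y_i,p_i$ | green | green |
| elements of $P$ | green | red |
| $y'_j,p'_j$ | red | red |

In $h$, the variable $x'_0$ is green to $e$ and red to the first two kinds. Dually, $x_0$ separates $e$ from the third kind in $h'$. So neither $u$ nor $v$ is $e$, and the table shows that they are of the same kind.

For the first kind, $(*)$ leaves only the pairs $y_i,p_i$, and these are separated by $q_i$. The third kind is dual. Finally, if $u,v\in P$, then $(*)$ and its dual place both in one set $R_i\cap C_j$. But then $\beta(R_{I_u}-u)=\beta(R_{I_u})=1$, contradicting (2).

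Thus $h\to h'$ is prime and belongs to $M_{m+4(a+b)+5}$.

### 4.5 Padding

For a fresh variable $u$, replace $\alpha\to\beta$ by $\alpha\wedge u\to\beta\wedge u$ or by $\alpha\vee u\to\beta\vee u$. The result is non-trivial and has $\alpha\to\beta$ as a restriction.

The first such operation increases $m+4(a+b)+5$ by at most 9. A later operation that repeats the preceding connective adds one variable and one class, so it increases this number by exactly 5. One that changes the connective adds one variable and two classes, so it increases it by exactly 9.

Every integer at least 32 is a non-negative integer combination of 5 and 9. So every $n\ge m+4(a+b)+5+9+32$ can be reached. This proves Theorem 3. All the basis elements obtained are prime. ∎

## 5. Counting and consequences

*Proof of Theorem 2.* There are at most $8^n$ binary trees with $n$ leaves and internal nodes labelled $\wedge$ or $\vee$. Up to renaming, an inference is specified by two such trees and a bijection between their leaves. Hence $|M_n|\le64^n\,n!$, which gives the upper bound.

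For the lower bound, let $k\ge2$ divide $N$. For each $t\in[k]$, choose a map $\pi_t:[N]\to[N/k]$ whose fibres all have size $k$. Define
$$\alpha=\bigwedge_{t,j}d_{tj}\ \wedge\ \bigvee_{i=1}^N\bigwedge_{t=1}^k z_{it},\qquad
\beta_\pi=\bigwedge_{t=1}^k\ \bigvee_{j=1}^{N/k}\Big(d_{tj}\wedge\bigvee_{\pi_t(i)=j}z_{it}\Big).$$
A minterm of $\alpha$ consists of all the $d_{tj}$ and one row $z_{i1},\dots,z_{ik}$. It satisfies $\beta_\pi$, and it ceases to do so when $z_{it}$ or $d_{t,\pi_t(i)}$ is removed. So $\alpha\to\beta_\pi$ is valid and non-trivial.

Here $m=Nk+N$, $a=N+1$ and $b\le2N$. By Theorem 3, the inference is a restriction of a member of $M_n$ whenever $n\ge N(k+13)+50$.

There are $(N!)^k/(k!)^N$ choices of $\pi$. They give distinct $N\times N$ zero-one matrices, with rows $i$, columns $(t,j)$, and a 1 exactly where $\pi_t(i)=j$.

The inference, even up to renaming, determines its matrix up to row and column permutations. Indeed, the $d_{tj}$ are exactly the variables that are red to all others in $\alpha$. On the remaining variables, the rows are the $\wedge$-classes of $\alpha$, the columns are the $\vee$-classes of $\beta_\pi$, and the entries record their intersections.

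So there are at least $(N!)^{k-2}/(k!)^N$ such inferences up to renaming. A member of $M_n$ has at most $3^n$ restrictions, and therefore
$$|M_n|\ \ge\ \frac{(N!)^{k-2}}{(k!)^N\,3^n}.$$
Take $k=\lceil\ln n\rceil$, and let $N$ be the largest multiple of $k$ with $N(k+13)+50\le n$. Then $N(k-2)=n-O(n/\ln n)$ and $\ln N=\ln n-O(\ln\ln n)$. Consequently
$$\ln|M_n|\ \ge\ (k-2)N(\ln N-1)-Nk\ln k-n\ln3\ =\ n\ln n-O(n\ln\ln n).\qquad∎$$

*Proof of Corollary 4.* Let $\mathcal S$ be complete and let $\alpha\to\beta$ be non-trivial. By Section 4, $\alpha\to\beta$ is a restriction of a prime member of $M_n$ for every large $n$. By Lemma 7, it is therefore equivalent to a substitution instance of a rule of $\mathcal S$ with at least $n$ variables. Since $n$ can be arbitrarily large, such a rule still exists after finitely many rules are deleted.

Conversely, the non-trivial inferences, which include switch and medial, form a complete set ([D]; see [DR, §2.2]). Parts 1 and 2 follow.

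For part 3, use the non-trivial inference
$$\bigvee_{i=1}^N\bigwedge_{j=1}^N z_{ij}\ \to\ \bigwedge_{j=1}^N\bigvee_{i=1}^N z_{ij},$$
for which $m=N^2$ and $a=b=N$. Choose $N$ maximal with $N^2+8N+46\le n$, and apply Theorem 3.

By (W3), the resulting member of $M_n$ has, among the $z_{ij}$, only $O(N^3)$ red pairs on the left and $O(N^3)$ green pairs on the right. It has $O(\sqrt n)$ further variables, and these lie in $O(n^{3/2})$ pairs. ∎

## 6. Proof of Theorem 5

A CNF is *minimally unsatisfiable* if it is unsatisfiable but deleting any clause makes it satisfiable. Its *deficiency* is its number of clauses minus its number of variables. We use three published results.

- **Tarsi's lemma** [AL]. A minimally unsatisfiable CNF has deficiency at least 1. (A non-clausal version is due to Kleine Büning and Zhao; see [KK].)
- **Deficiency one** [AL, K]. If the deficiency is 1, the clauses can be placed bijectively at the leaves of a binary tree, and the variables at its internal nodes, so that each variable occurs positively only in its left subtree and negatively only in its right subtree. This is the tree description of saturated formulas, applied after adding literals to clauses for as long as unsatisfiability is preserved.
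- **The Danos–Regnier criterion** [DaR]. A cut-free proof structure of unit-free multiplicative linear logic comes from a cut-free sequent proof if and only if every switching graph is a tree. A switching graph consists of the syntax trees and the axiom links, with one of the two child edges deleted at each par node.

The second result has the following consequence, by induction on the binary tree.

$(\dagger)$ *In a minimally unsatisfiable CNF of deficiency 1, choose for each variable one clause containing it positively and one containing it negatively, and join them by an edge. The resulting graph on the clauses is a tree.*

Let $\alpha\to\beta$ be non-trivial on $m$ variables. Let $\delta$ be the number of binary conjunctions in $\alpha$ minus the number in $\beta$. Write $\theta=\alpha\wedge\neg\beta$ in negation normal form, with binary connectives. It has $c=m+\delta$ conjunctions.

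Apply the usual one-sided Tseitin translation. Introduce a variable $v_\nu$ for each $\wedge$-node $\nu$. Define $[\ell]=\ell$ for literals, $[\nu]=v_\nu$ for $\wedge$-nodes, and $[\chi_1\vee\chi_2]=[\chi_1]\vee[\chi_2]$. Let $\mathcal C$ consist of the unit clause $v_\theta$ and the clauses $\neg v_\nu\vee[\chi]$, one for each child $\chi$ of each $\wedge$-node $\nu$. It has $2c+1$ clauses and $m+c$ variables, so its deficiency is $1+\delta$.

We claim that $\mathcal C$ is minimally unsatisfiable. In any model of $\mathcal C$, induction shows that $[\chi]$ implies $\chi$, so the model would satisfy $\theta$. Hence $\mathcal C$ is unsatisfiable. If the unit clause is deleted, make all $v_\nu$ false.

Suppose instead that the clause for a child $\chi$ is deleted. By non-triviality, replacing any one literal of $\theta$ by $\top$ makes it satisfiable. So $\theta[\top/\chi]$ has a model. Extend it by making $v_\nu$ false for nodes of $\chi$, and giving every other $v_\nu$ the value of its node in $\theta[\top/\chi]$. This satisfies the remaining clauses.

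Tarsi's lemma now gives $\delta\ge0$.

Suppose $\delta=0$. View $\neg\theta$ as a multiplicative proof structure, with an axiom link between the two occurrences of each variable. The $\wedge$-nodes of $\theta$ become par nodes, and its $\vee$-nodes become tensor nodes.

In any switching graph, contract the edges from tensor nodes to their children. The resulting vertices correspond to the clauses of $\mathcal C$. The remaining edges join one positive and one negative occurrence of each variable of $\mathcal C$. By $(\dagger)$ the contracted graph is a tree, and hence so is the switching graph. The Danos–Regnier criterion gives a cut-free multiplicative proof of $\alpha\vdash\beta$.

Every sequent $\Gamma\vdash\Delta$ in this proof has the same non-empty set of variables on its two sides. By induction on the proof, $\bigwedge\Gamma\to\bigvee\Delta$ is derivable from switch without unit laws. Axioms are identities, and the one-premise rules do not change this implication. The two-premise rules require only
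$$(D\vee A)\wedge(D'\vee B)\to D\vee D'\vee(A\wedge B)$$
and
$$D\wedge D'\wedge(A\vee B)\to(D\wedge A)\vee(D'\wedge B),$$
where $D$ or $D'$ may be absent. Each takes at most two switches.

Conversely, switch, associativity and commutativity preserve the number of conjunctions. Finally, medial decreases this number, and for $n>4$ no member of $M_n$ is derivable from switch. ∎
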